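\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{Diag}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hs}{\mathrm{HS}}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathbf i}
\newcommand{\eps}{\varepsilon}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bB}{\mathbf B}
\newcommand{\bN}{\mathbf N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}

\title{Optimal Resolvent Bounds for Arbitrary Second-Moment Profiles\\ under Quadratic-Form Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

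\begin{document}
\maketitle

\begin{abstract}
Let $G^z$ be the resolvent of $\frac1nXX^\top$, where $X$ has independent real columns with arbitrary second-moment matrices $\Sigma_i$. Louart compared $G^z$ with the usual fixed-point equivalent $\tilde G^z$ using moments of centered quadratic forms. His bounds carry a trace factor, a class coefficient, a commuting-approximation coefficient and a size condition.

We show that all four can be dispensed with. Treating the top eigenvector of each $\Sigma_i$ as a mean gives another equivalent $\widehat G^z$. For tests of bounded operator norm, its $L^2$ error is $O(M/\sqrt n+M^2/n)$, where $M$ is the quadratic-form modulus, whatever the dimensions and the profile. No function of the profile has a better worst-case rate. The matrix $\tilde G^z$ obeys the same bound plus one term, a sum of squared leverages. For every profile, this sum gives the integrated difference of the traces of the two equivalents within the factors $\frac12$ and $\frac32$. We also treat Hilbert--Schmidt tests, all moment orders $q\ge1$ and resolvent sandwiches, with explicit dependence on $z\in\mathbb C\setminus[0,\infty)$.
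\end{abstract}

\section*{Introduction}

Consider independent random vectors $x_1,\dots,x_n\in\mathbb R^p$ with finite second moments. Put $X=(x_1,\dots,x_n)$ and
\[
\Sigma_i:=\E[x_ix_i^\top],\qquad G^z:=\Big(\frac1nXX^\top-zI_p\Big)^{-1},\qquad z\in\mathbb C\setminus[0,\infty).
\]
We ask how accurately the profile $(\Sigma_i)_{i\in[n]}$ determines $\tr(AG^z)$, when the only other information is a moment bound on the forms $x_i^\top Px_i-\tr(\Sigma_iP)$.

Such bounds replace independence of coordinates in the extensions of the Marchenko--Pastur theorem \cite{MP} due to Bai--Zhou \cite{BZ} and Yaskov \cite{Yas}. For unequal $\Sigma_i$, the standard approximation \cite{WCDS} solves
\begin{equation}\label{eq:tilde}
\tilde G^z=\Big(-zI_p+\frac1n\sum_{i=1}^n\frac{\Sigma_i}{1+\frac1n\tr(\Sigma_i\tilde G^z)}\Big)^{-1}.
\end{equation}
Louart \cite{Lou} proved $L^q$ bounds on $\tr(A(G^z-\tilde G^z))$ for general profiles. They deteriorate when the traces of the $\Sigma_i$ exceed $n$, when large matrices $\Sigma_i$ are not repeated exactly, or when they are far from commuting.

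Some dependence on the profile is unavoidable for $\tilde G^z$. If $p=n$ and $x_i=\sqrt n\,e_i$, the quadratic forms are constant and $\frac1nXX^\top=I_p$, yet \eqref{eq:tilde} predicts a Marchenko--Pastur law. We show that this rank-one effect is the only obstruction. Concentration of quadratic forms forces all eigenvalues of $\Sigma_i/n$ except the first to be small. Once the first eigenvector is treated as a deterministic signal, the error can be bounded by the quadratic forms alone, at the optimal rate. The cost of returning to $\tilde G^z$ is then a deterministic quantity, which we bound from both sides.

The proofs use three interpolations. The first exchanges the columns for noncentered complex Gaussian vectors. The second leads from this Gaussian model to its Dyson equation. The third moves the signal back into the covariance. We never invert the linearization of \eqref{eq:tilde} against a defect, which is one source of the trace factor in \cite{Lou}.

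Section~\ref{sec:main} contains the statements, the comparison with earlier work and examples. The deterministic estimates are proved in Section~\ref{sec:det} and the probabilistic ones in Section~\ref{sec:prob}. The appendix lists the quoted tools.

\section*{Notation}

We follow the notation of \cite{Lou}. Thus $\cM_p=\mathbb C^{p\times p}$, $\Re B=(B+B^*)/2$, and $|\cdot|_\op$, $|\cdot|_\hs$, $|\cdot|_*$ are the operator, Hilbert--Schmidt and nuclear norms. We write $|\Sigma|_\nu^\infty=\max_i|\Sigma_i|_\nu$. The letters $c,C$ denote positive absolute constants, and $C_q$ depends on $q$ only. For $z\in\Omega:=\mathbb C\setminus[0,\infty)$, set
\[
\eta_z:=d(z,[0,\infty)),\qquad \chi_z:=|z|/\eta_z^2,\qquad w:=\sqrt{-z}\quad\text{with }\Re w>0 .
\]
Let $S_i:=\Sigma_i/n$. Choose any real top eigenvector $v_i$ of $S_i$, scaled so that $|v_i|^2=|S_i|_\op$, and put
\[
T_i:=S_i-v_iv_i^\top\succeq0 .
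\]

\section{Main results and examples}\label{sec:main}

All statements hold for every $p,n\ge1$ and every profile.

\subsection{Deterministic results}

By \cite{Lou}, equation \eqref{eq:tilde} has a unique solution whose coefficients $(1+\tr(S_i\tilde G^z))^{-1}$ lie in the convex cone generated by $1$ and $-z$. Our second equivalent solves an information-plus-noise system, of the kind studied in \cite{HLN,ZZXS}, with signals $v_i$ and noise covariances $T_i$. The vectors $v_i$ depend only on the profile and need not be related to $\E x_i$.

\begin{theorem}\label{th:exist}
For $z\in\Omega$, there are unique numbers $a_i,\beta_i$ with positive real parts such that
\begin{equation}\label{eq:hat}
Q=\Big(wI_p+\sum_{i}\Big[a_iT_i+\frac{v_iv_i^\top}{\beta_i}\Big]\Big)^{-1},\quad
\beta_i=w+\tr(T_iQ),\quad a_i=\frac1{\beta_i}-\frac{v_i^\top Qv_i}{\beta_i^2}.
\end{equation}
The function $\widehat G^z:=Q/w$ is the Stieltjes transform of a positive matrix-valued measure on $[0,\infty)$ of mass $I_p$.
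\end{theorem}

For $\lambda>0$, define the leverages and their sum of squares by
\[
\ell_i(\lambda):=\frac{v_i^\top\tilde G^{-\lambda}v_i}{1+\tr(S_i\tilde G^{-\lambda})}\in[0,1),\qquad
\Lambda(\lambda):=\sum_{i=1}^n\ell_i(\lambda)^2 .
\]
For $z\in\Omega$, put
\[
\Lambda_\op^z:=\Big(\frac{|z|}{\eta_z}\Big)^4\Lambda(|z|),\qquad
\Lambda_\hs^z:=\min\Big\{\Lambda_\op^z,\ \sqrt{\Lambda_\op^z\,\big(1\wedge\chi_z|\Sigma|_\op^\infty/n\big)}\Big\}.
\]

\begin{theorem}[Distance between the two equivalents]\label{th:gap}
For $z\in\Omega$,
\begin{equation}\label{eq:gap}
|\widehat G^z-\tilde G^z|_*\le C\Lambda_\op^z/\eta_z,\qquad |\widehat G^z-\tilde G^z|_\hs\le C\Lambda_\hs^z/\eta_z .
\end{equation}
For $\lambda>0$,
\begin{equation}\label{eq:twosided}
\tfrac12\Lambda(\lambda)\le\int_\lambda^\infty\tr(\tilde G^{-s}-\widehat G^{-s})\,ds\le\tfrac32\Lambda(\lambda).
\end{equation}
\end{theorem}

\begin{remark}[Simple bounds for the leverages]\label{rem:lev}
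Suppose that $N_i$ indices $j$ satisfy $b^{-1}\Sigma_i\preceq\Sigma_j\preceq b\Sigma_i$, where $b\ge1$. Write $\delta_j=(1+\tr(S_j\tilde G^{-\lambda}))^{-1}$. These indices have $\delta_j\ge\delta_i/b$, so $(\tilde G^{-\lambda})^{-1}\succeq\lambda I_p+N_ib^{-2}\delta_iv_iv_i^\top$. Since $\delta_i\le1$, this gives
\begin{equation}\label{eq:lev}
\ell_i(\lambda)\le\frac{|\Sigma_i|_\op}{n\lambda+N_ib^{-2}|\Sigma_i|_\op}.
\end{equation}
In particular $\Lambda(\lambda)\le\Lambda_0/\lambda^2$, where $\Lambda_0:=n^{-2}\sum_i|\Sigma_i|_\op^2$.

If $|\sum_iS_i|_\op$ and all $\tr S_i$ are at most $L$, then also $\Lambda(1)\ge(1+L)^{-4}\Lambda_0$. Applying \eqref{eq:twosided} at $\lambda=1$ and $\lambda=3(1+L)^2$, together with \eqref{eq:gap}, shows that
\[
\sup_{1\le s\le3(1+L)^2}|\tr(\tilde G^{-s}-\widehat G^{-s})|\asymp_L\Lambda_0 .
\]
For unrestricted profiles, no such lower bound holds on a fixed compact set. For instance, if $p=n=1$ and $\Sigma_1\to\infty$, both equivalents tend to $0$ while $\Lambda(\lambda)\to1$.
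\end{remark}

\subsection{Probabilistic results}

\subsubsection{Comparison with the two equivalents}

For $q\ge1$ and $\nu\in\{\op,\hs\}$, the moduli of \cite{Lou} are
\[
M_\nu^{(q)}:=\max_{i\in[n]}\ \sup_{P\in\cM_p,\ |P|_\nu\le1}\big\|x_i^\top Px_i-\tr(\Sigma_iP)\big\|_{L^q}.
\]
They satisfy $M_\hs^{(q)}\le M_\op^{(q)}\le\sqrt p\,M_\hs^{(q)}$. With $c_{n,q}:=n^{1/(q\wedge2)-1}$, set
\[
\eps_\op^{(q)}:=c_{n,q}\chi_zM_\op^{(q)},\qquad
\eps_\hs^{(q)}:=c_{n,q}\chi_z\Big(M_\hs^{(q)}+\min\Big\{\frac1{\sqrt n},\frac{\chi_z|\Sigma|_\hs^\infty}n\Big\}M_\op^{(q)}\Big).
\]
For fixed $z$, the last parenthesis is $O(M_\hs^{(q)})$ if either $p=O(n)$ or $\sqrt p\,|\Sigma|_\hs^\infty=O(n)$.

\begin{theorem}[Comparison without profile coefficients]\label{th:main}
Let $z\in\Omega$, $q\ge1$, $r\in[1,2]$ and $\nu\in\{\op,\hs\}$. For every deterministic $A\in\cM_p$,
\begin{equation}\label{eq:main}
\big\|\tr\big(A(G^z-\widehat G^z)\big)\big\|_{L^q}\le\frac{C_q|A|_\nu}{\eta_z}\Big[\eps_\nu^{(q)}+\eps_\nu^{(r)}\big(\eps_\op^{(r)}\big)^{r-1}\Big].
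\end{equation}
The bias $|\tr(A(\E G^z-\widehat G^z))|$ satisfies the same bound without the term $\eps_\nu^{(q)}$ and with an absolute constant. In addition,
\begin{equation}\label{eq:cap}
\big\|\tr\big(A(G^z-\widehat G^z)\big)\big\|_{L^2}\le\frac{C|A|_\hs}{\eta_z}\big(\eps_\op^{(r)}\big)^{r/2}.
\end{equation}
\end{theorem}

Adding Theorem~\ref{th:gap}, and integrating the bias bound along the negative axis, gives the following.

\begin{corollary}[Comparison with the usual equivalent]\label{cor:tilde}
In the same setting,
\begin{equation}\label{eq:maintilde}
\big\|\tr\big(A(G^z-\tilde G^z)\big)\big\|_{L^q}\le\frac{C_q|A|_\nu}{\eta_z}\Big[\eps_\nu^{(q)}+\eps_\nu^{(r)}\big(\eps_\op^{(r)}\big)^{r-1}+\Lambda_\nu^z\Big].
\end{equation}
For $\lambda>0$ and $E:=Cn^{1-r}(M_\op^{(r)}/\lambda)^r$,
\[
\tfrac12\Lambda(\lambda)-E\le\int_\lambda^\infty\tr(\tilde G^{-s}-\E G^{-s})\,ds\le\tfrac32\Lambda(\lambda)+E .
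\]
\end{corollary}

\subsubsection{Optimality}

The next theorem shows that no function of the profile improves on the rates of Theorem~\ref{th:main}.

\begin{theorem}[Matching lower bounds]\label{th:lower}
Let $z=-1$, $n\ge1$, $q\ge1$, $r=q\wedge2$ and $0<H\le M\le n$. Put $a=c_{n,q}(H+M/\sqrt n)$ and $b=c_{n,q}M$.
\begin{enumerate}
\item[(i)] There is a profile with the following property. For every matrix $D$, some independent columns with this profile and $M_\op^{(q)}\le M$ satisfy
\[
\|\tr(G^z-D)\|_{L^q}\ge c\,(b+b^r).
\]
\item[(ii)] If $q\le2$, there are a profile and a test $A$, with $|A|_\hs=1$, with the following property. For every $D$, some independent columns with this profile, $M_\op^{(q)}\le M$ and $M_\hs^{(q)}\le H$ satisfy
\[
\|\tr(A(G^z-D))\|_{L^q}\ge c\min\{a+ab^{r-1},\ b^{r/2}\}.
\]
\end{enumerate}
\end{theorem}

We do not claim that the Hilbert--Schmidt bound is optimal for $q>2$.

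\subsubsection{Resolvent sandwiches}

Fix $A'\in\cM_p$. For small $t$, define $\tilde G^z(t)$ by adding $tA'$ to $-zI_p$ in \eqref{eq:tilde}. Define $\widehat G^z(t)$ by adding $tA'/w$ to $wI_p$ in the first equation of \eqref{eq:hat}.

\begin{corollary}\label{cor:sandwich}
The bounds \eqref{eq:main} and \eqref{eq:maintilde}, multiplied by $|A'|_\op/\eta_z$, hold with $G^z,\widehat G^z,\tilde G^z$ replaced by $G^zA'G^z$, $-\partial_t\widehat G^z(0)$ and $-\partial_t\tilde G^z(0)$.
\end{corollary}

\subsection{Rates, comparisons, and examples}

\subsubsection{Comparison with earlier results}

Let $z$ range over a compact subset of $\Omega$, and let $q\ge2$. For $|A|_\op\le1$, the bound of \cite{Lou} and the bound \eqref{eq:maintilde} have the respective orders
\[
\Big(1+\frac{|\Sigma|_*^\infty}n\Big)^{3/2}\Big[\frac{\tau_\Sigma M_\op^{(q)}}{\sqrt n}+\frac{(M_\op^{(2)})^2+\tau_\Sigma^2}n\Big]
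\quad\text{and}\quad
\frac{M_\op^{(q)}}{\sqrt n}+\frac{(M_\op^{(2)})^2}n+\Lambda(|z|).
\]
Here $\tau_\Sigma=\max_i(1+|\Sigma_i|_\op)/(1+\pi_i|\Sigma_i|_\op)$, where $\pi_i$ is the proportion of indices $j$ with $\Sigma_j=\Sigma_i$. Taking $b=1$ in \eqref{eq:lev} gives $\ell_i=O(\tau_\Sigma/n)$, hence $\Lambda=O(\tau_\Sigma^2/n)$. So the trace factor and the factor $\tau_\Sigma$ in the first term are removed, and the last term is reduced.

For $|A|_\hs\le1$, the result of \cite{Lou} assumes $\sqrt p\,|\Sigma|_\hs^\infty=O(n)$. It involves a coefficient $\sigma_\Sigma\ge1$ that measures approximation by a commuting family of small linear span. Under that assumption, its bound and ours are respectively of order at most
\[
\frac{M_\hs^{(q)}}{\sqrt n}+\sigma_\Sigma\frac{\sqrt p\,(M_\hs^{(2)})^2+|\Sigma|_\hs^\infty}n
\quad\text{and}\quad
\frac{M_\hs^{(q)}}{\sqrt n}+\frac{M_\hs^{(2)}M_\op^{(2)}+\sqrt{\sigma_\Sigma}\,|\Sigma|_\op^\infty}n .
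\]
Indeed, the interaction bound of \cite{Lou} states that $\sum_i\delta_i|S_i\tilde G^{-\lambda}|_\op=O(\sigma_\Sigma)$. This sum dominates $\sum_i\ell_i$, so $\Lambda=O(\sigma_\Sigma|\Sigma|_\op^\infty/n)$. Our theorem needs no size assumption. The choice $r=1$ recovers both bounds of \cite{Lou} for $q\ge1$. For $1<q<2$, the choice $r=q$ gains a power of $n$.

The works \cite{HLN,ZZXS} on noncentered models use the true means and noise built from independent entries. Stark--D\"ornemann \cite{SD} obtain the rate $|A|_\hs/\sqrt n$ for linear images of independent entries with a common bounded covariance. They also allow two spectral parameters in the sandwiches, which we do not. The local laws of \cite{FMPW,MM} reach $\eta_z=n^{-1+\epsilon}$ for a common bounded covariance, under high-probability concentration and spectral regularity. Our bounds do not reach that scale. Example~\ref{ex:eta} shows that their power of $\eta_z$ cannot be lowered for general profiles.

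\subsubsection{Selected illustrations}

\begin{example}[Distinct strong signals]
Let $p=n$ and $x_i\sim\mathcal N(\mu_i,I_p)$ with $|\mu_i|^2=O(n)$. Then $M_\op^{(2)}=O(\sqrt n)$, so the $L^2$ error of $\widehat G^z$ is $O(|A|_\op)$ for every choice of means.

Take $\mu_i=u_i\sqrt n\,e_1$ with distinct $u_i\in[1,2]$. Then $\tau_\Sigma\asymp n$ and the size condition fails, so \cite{Lou} gives only the trivial order $n$. By \eqref{eq:lev} with $b=4$, we have $\Lambda=O(1/n)$, and the error of $\tilde G^z$ is $O(|A|_\op)$. If instead $\mu_i=\sqrt n\,e_i$, then $\Lambda_0\asymp n$. By Remark~\ref{rem:lev}, $\tilde G^z$ then misses even the normalized trace.
\end{example}

\begin{example}[Both bounds in \eqref{eq:gap} are attained]
Let $p$ divide $n$, and let each vector $\sqrt p\,e_j$ occur $n/p$ times as a deterministic column. At $z=-1$, we have $\widehat G^z=G^z=I_p/2$ and $\tilde G^z=gI_p$, with $g\in[\frac12,1]$ and $2-1/g=\ell_i(1)\asymp p/n$. The difference has nuclear norm $\asymp p^2/n\asymp\Lambda_\op^z$ and Hilbert--Schmidt norm $\asymp p^{3/2}/n\asymp\Lambda_\hs^z$.
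\end{example}

\begin{example}[The power of $\eta_z$]\label{ex:eta}
Let $p=n=2N$, $z=1+\ii\eta$ with $0<\eta\le1$, and $1/n\le m\le c\eta^2$. For $i\le N$, set
\[
x_i=\sqrt n\,e_i,\qquad x_{N+i}=\sqrt n\,(e_{N+i}+\sqrt{\xi_i}\,u_i),
\]
where $u_i$ is uniform on $\{\pm e_1,\dots,\pm e_N\}$ and all variables are independent. Take either $\xi_i=m$ or $\xi_i$ uniform on $\{0,2m\}$. The two laws share a profile and have $M_\op^{(2)}\le Cnm$.

Put $\Xi_j=\sum_i\xi_i\mathbf 1_{\{u_i=\pm e_j\}}$. Then $\det(G^z)^{-1}=\prod_j((1-z)^2-z\Xi_j)$, whence
\[
\tr G^z=-\frac Nz+\Big(\frac{2\ii}\eta+\frac1z\Big)\sum_{j\le N}\frac1{1+z\Xi_j/\eta^2}.
\]
Under both laws $\E\Xi_j=m$ and $\E\Xi_j^3\le Cm^3$, while the values of $\E\Xi_j^2$ differ by $m^2$. A second-order expansion shows that the two values of $\E\tr G^z$ differ by at least $cnm^2/\eta^5$. This matches the bias bound of Theorem~\ref{th:main} with $r=2$.
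\end{example}

\section{Deterministic equivalents for half-plane matrix parameters}\label{sec:det}

\subsection{Half-plane calculus}

If $\Re B\succeq I$ and $R=B^{-1}$, then $\Re R=R^*(\Re B)R=R(\Re B)R^*$. Therefore
\begin{equation}\label{eq:ward}
|R|_\op\le1,\qquad R^*R\preceq\Re R,\qquad RR^*\preceq\Re R .
\end{equation}
Let $\phi$ be a holomorphic function with $\Re\phi>0$. By the Schwarz--Pick lemma, $\log|\phi|$ is $1$-Lipschitz for the hyperbolic metric. On the unit disc and on the right half-plane respectively, this gives
\begin{equation}\label{eq:pick}
|\phi'(0)|\le2|\phi(0)|,\quad \Big|\frac{\phi(1/2)}{\phi(0)}\Big|^{\pm1}\le3;\qquad\quad \Big|\frac{\phi(w)}{\phi(|w|)}\Big|^{\pm1}\le\frac{2|w|}{\Re w}.
\end{equation}

Replacing $(X,z)$ by $(\sqrt uX,uz)$, with $u>0$, divides $G^z,\tilde G^z,\widehat G^z$ and $1/\eta_z$ by $u$. It leaves $\eps_\nu^{(q)}$ and $\Lambda_\nu^z$ unchanged. One checks that $|w|\Re w\le\eta_z\le2|w|\Re w$. In proving the upper bounds we may thus assume
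\begin{equation}\label{eq:norm}
\Re w=2,\qquad\text{so that}\quad\eta_z\asymp|w|,\quad\chi_z\asymp1 .
\end{equation}
To cover sandwiches, we then allow any $B\in\cM_p$ with $|B-wI_p|_\op\le1$ in place of $wI_p$. Such a matrix has $\Re B\succeq I_p$.

\subsection{The linearized fixed point}

Identify $\cM_p$ with the upper left corner of $\cM_{p+n}$, and let $E_i$ be the diagonal matrix unit at position $p+i$. Given $Y\in\mathbb C^{p\times n}$ and $C_1,\dots,C_n\succeq0$ in $\cM_p$, put
\[
\langle U,W\rangle=\tr(UW),\quad L(Y)=\begin{pmatrix}0&Y\\-Y^*&0\end{pmatrix},\quad
\cT[U]=\sum_i\big(\langle E_i,U\rangle C_i+\langle C_i,U\rangle E_i\big).
\]
The map $\cT$ preserves positivity and is symmetric for $\langle\cdot,\cdot\rangle$.

\begin{lemma}\label{lem:dyson}
If $\Re\bB\succ0$, the equation $\bQ^{-1}=\bB+\cT[\bQ]$ has a unique solution with $\Re\bQ\succ0$. It is holomorphic in $\bB$ and smooth in $(\bB,C_1,\dots,C_n)$. Let $\partial_U$ denote the derivative in $\bB$ in the direction $U$. The map $\cH[U]:=-\partial_U\bQ$ is symmetric and satisfies
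\begin{equation}\label{eq:H}
\cH[U]=\bQ\big(U-\cT[\cH[U]]\big)\bQ .
\end{equation}
If $\Re\bB\succeq\frac12I$, then $|\bQ|_\op\le2$ and $|\cH[U]|_\hs\le16|U|_\hs$. Along a smooth path of parameters,
\begin{equation}\label{eq:variation}
\langle A,\dot\bQ\rangle=\partial_A\Big(\langle\bQ,\dot\bB\rangle+\tfrac12\langle\bQ,\dot\cT[\bQ]\rangle\Big).
\end{equation}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{th:hrs} to $\bB-\epsilon I$ and $\cT[\cdot]+\epsilon I$ for small $\epsilon>0$. It gives existence, uniqueness and convergence of the fixed-point iteration. The iterates are holomorphic in $\bB$ and bounded by $|(\Re\bB)^{-1}|_\op$, so the same holds for $\bQ$.

Differentiating the equation shows that $\cH$ inverts the symmetric map $U\mapsto\bQ^{-1}U\bQ^{-1}+\cT[U]$. This gives symmetry and \eqref{eq:H}. Smoothness follows from the implicit function theorem and uniqueness. It also follows that $\dot\bQ=-\cH[\dot\bB+\dot\cT[\bQ]]$, which is \eqref{eq:variation} by symmetry.

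If $\Re\bB\succeq\frac12I$, Cauchy's estimate on a disc of radius $\frac14$ bounds $\cH$ by $16$ for the operator norm. Symmetry and duality give the same bound for the nuclear norm. Interpolation gives it for the Hilbert--Schmidt norm.
\end{proof}

Let $V=(v_1,\dots,v_n)$, $\theta\in[0,1]$, $\Re B\succ0$ and $\Re w>0$. Denote by $\bQ_\theta$ the solution for
\[
\bB=\diag(B,wI_n)+\sqrt\theta\,L(V),\qquad C_i=S_i-\theta v_iv_i^\top,
\]
and by $Q_\theta$ its upper left corner. Set
\[
a_i=\langle E_i,\bQ_\theta\rangle,\qquad \beta_i=w+\tr(C_iQ_\theta),\qquad h_i=v_i^\top Q_\theta v_i/\beta_i .
\]
Block inversion gives
\begin{equation}\label{eq:blocks}
Q_\theta=\Big(B+\sum_i\Big[a_iC_i+\frac{\theta v_iv_i^\top}{\beta_i}\Big]\Big)^{-1},\qquad a_i\beta_i=1-\theta h_i .
\end{equation}
The $i$-th column of the upper right block is $-\sqrt\theta\,Q_\theta v_i/\beta_i$. The $i$-th row of the lower left block is $\sqrt\theta\,v_i^\top Q_\theta/\beta_i$.

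Conversely, numbers $a_i,\beta_i$ with positive real parts that satisfy these relations define a solution of the block equation with positive real part. For $B=wI_p$ and $\theta=1$, this proves existence and uniqueness in Theorem~\ref{th:exist}, with $Q_1=w\widehat G^z$. For $\theta=0$, the numbers $a_i=w^{-1}(1+\tr(S_i\tilde G^z))^{-1}$ lie in the cone generated by $\bar w$ and $w$. Hence $Q_0=w\tilde G^z$.

Along the path in $\theta$, we have $\langle\bQ_\theta,\dot\bB\rangle=\sum_ih_i$ and $\frac12\langle\bQ_\theta,\dot\cT[\bQ_\theta]\rangle=-\sum_ia_i\beta_ih_i$. By \eqref{eq:blocks} and \eqref{eq:variation}, for $\theta>0$ and $A\in\cM_p$,
\begin{equation}\label{eq:path}
\langle\bQ_\theta,\dot\bB\rangle+\tfrac12\langle\bQ_\theta,\dot\cT[\bQ_\theta]\rangle=\theta\sum_ih_i^2,\qquad
\partial_\theta\tr(AQ_\theta)=2\theta\sum_ih_i\,\partial_Ah_i .
\end{equation}

\subsection{Negative spectral parameters}

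Take $w=\sqrt\lambda>0$ and $B=wI_p$. With $J=\diag(I_p,-I_n)$, uniqueness gives $\bQ_\theta=J\bQ_\theta^*J$. Hence $Q_\theta\succ0$, $a_i>0$ and $\beta_i>0$. Define
\[
\mathcal D(\lambda):=\int_0^1\theta\sum_ih_i^2\,d\theta .
\]

\begin{proposition}\label{pr:real}
One has $\frac12\Lambda(\lambda)\le\mathcal D(\lambda)\le\frac32\Lambda(\lambda)$, and $\mathcal D(\lambda)$ equals the integral in \eqref{eq:twosided}.
\end{proposition}

\begin{proof}
We use a potential of the type that approximates the mutual information in \cite{HLN}:
\[
\Phi_\theta:=-\log\det\bQ_\theta-\tfrac12\langle\bQ_\theta,\cT[\bQ_\theta]\rangle=-\log\det Q_\theta+\sum_i\big[\log\beta_i-a_i(\beta_i-w)\big].
\]
Its derivative along any path is $\langle\bQ,\dot\bB\rangle+\frac12\langle\bQ,\dot\cT[\bQ]\rangle$, because the terms containing $\dot\bQ$ cancel. By \eqref{eq:path}, $\mathcal D=\Phi_1-\Phi_0$.

To bound $\mathcal D$, rescale to $\lambda=1$. For $d,\gamma\in(0,\infty)^n$, let
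\[
F(d,\gamma):=\log\det\Big(I_p+\sum_id_i(v_iv_i^\top+\gamma_iT_i)\Big)-\sum_i\big[\log d_i+\gamma_i(1-d_i)\big].
\]
By the Cauchy--Binet formula, $\det(I+\sum_ju_jP_j)$ has nonnegative coefficients in $u$ when all $P_j\succeq0$. Its logarithm is therefore convex in $(\log u_j)$. So $F$ is convex in $\log d$, and it is concave in $\gamma$.

At $\theta=1$, put $\hat d_i=1/\beta_i$ and $\hat\gamma_i=a_i\beta_i$. The equations \eqref{eq:hat} say that $(\hat d,\hat\gamma)$ is a critical point of $F$, with value $\Phi_1$. Hence
\begin{equation}\label{eq:saddle}
F(\hat d,\gamma)\le\Phi_1\le F(d,\hat\gamma)\qquad\text{for all }d,\gamma .
\end{equation}
At $\theta=0$, put $\delta_i=(1+\tr(S_iQ_0))^{-1}$ and $k_i=\tr(T_iQ_0)$. Then $\Phi_0=F(\delta,\mathbf 1)$ and
\begin{equation}\label{eq:sumrule}
\delta_i+\delta_ik_i+\ell_i=1 .
\end{equation}

\emph{Upper bound.} In \eqref{eq:saddle}, choose $d_i=1/(1+k_i)=\delta_i/(1-\ell_i)$. Let $d_i'=\delta_i(1+\ell_i)\le d_i$. Lowering the coefficient of $v_iv_i^\top$ from $d_i$ to $d_i'$ reduces the log-determinant by at most $\log(d_i/d_i')$. After doing so for every $i$, bound $\log\det$ by its tangent at $Q_0^{-1}$. This gives
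\begin{align*}
\Phi_1-\Phi_0\le\sum_i\Big[&\log\frac{d_i}{d_i'}+\ell_i^2+(d_i\hat\gamma_i-\delta_i)k_i\\
&-\log\frac{d_i}{\delta_i}-\hat\gamma_i(1-d_i)+1-\delta_i\Big].
\end{align*}
The terms in $\hat\gamma_i$ cancel. By \eqref{eq:sumrule}, the bracket equals $\ell_i^2+\ell_i-\log(1+\ell_i)\le\frac32\ell_i^2$.

\emph{Lower bound.} Choose $\gamma_i=1-\ell_i$ and put $u_i=\hat d_i\gamma_i/\delta_i$. Use convexity in the logarithms of the $2n$ coefficients of $v_iv_i^\top$ and $T_i$, at the point where both equal $\delta_i$. This gives
\begin{align*}
\Phi_1-\Phi_0&\ge\sum_i\Big[(\ell_i-1)\log\frac{u_i}{\gamma_i}+\delta_ik_i\log u_i-\gamma_i+\delta_iu_i+1-\delta_i\Big]\\
&=\sum_i\big[\delta_i(u_i-1-\log u_i)+(1-\ell_i)\log(1-\ell_i)+\ell_i\big]\ge\tfrac12\sum_i\ell_i^2 .
\end{align*}

\emph{Integral formula.} For general $w>0$, taking the trace of $Q_\theta^{-1}Q_\theta$ in \eqref{eq:blocks} gives $w\tr Q_\theta-w\sum_ia_i=p-n$. Thus $\partial_w\Phi_\theta=\tr\bQ_\theta=2\tr Q_\theta+(n-p)/w$, and $\mathcal D'(\lambda)=\tr(\widehat G^{-\lambda}-\tilde G^{-\lambda})$. Finally, $\mathcal D(\lambda)\le\frac32\Lambda_0/\lambda^2\to0$ as $\lambda\to\infty$.
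\end{proof}

\subsection{Complex spectral parameters}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
Only \eqref{eq:gap} remains. Assume \eqref{eq:norm} and $|B-wI_p|_\op\le1$. If $v_i\ne0$, then $h_i$ is a ratio of two holomorphic functions of $(B,w)$ with positive real parts. Apply the three inequalities \eqref{eq:pick} to these functions, respectively along $\zeta\mapsto B+\zeta A/|A|_\op$, along $\zeta\mapsto wI_p+2\zeta(B-wI_p)$, and along $w\mapsto(wI_p,w)$. We obtain
\[
|\partial_Ah_i|\le4|A|_\op|h_i|,\qquad |h_i(B,w)|\le C\Big(\frac{|z|}{\eta_z}\Big)^2h_i(|w|I_p,|w|).
\]
Proposition~\ref{pr:real} now gives $\mathcal I:=\int_0^1\theta\sum_i|h_i|^2d\theta\le C\Lambda_\op^z$. By \eqref{eq:path} and duality, $|Q_1-Q_0|_*\le8\mathcal I$. Since $|Q_1-Q_0|_\op\le2$, also
\[
|Q_1-Q_0|_\hs\le\min\{8\mathcal I,4\sqrt{\mathcal I}\}.
\]

Next, $\sqrt\theta\,h_i$ is the $i$-th row of the lower left block of $\bQ_\theta$ applied to $v_i$. Therefore
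\[
\theta\sum_i|\partial_Ah_i|^2\le\max_i|v_i|^2\,|\cH[A]|_\hs^2\le C|A|_\hs^2\,|\Sigma|_\op^\infty/n .
\]
Cauchy--Schwarz in \eqref{eq:path} yields $|Q_1-Q_0|_\hs\le C(\mathcal I\,|\Sigma|_\op^\infty/n)^{1/2}$. Take $B=wI_p$ and divide by $|w|\asymp\eta_z$.
\end{proof}

\section{Probabilistic estimates}\label{sec:prob}

Put $y_i=x_i/\sqrt n$ and $m_\nu^{(q)}=M_\nu^{(q)}/n$. Until Section~\ref{sec:lower}, assume \eqref{eq:norm} and $|B-wI_p|_\op\le1$. For $Y\in\mathbb C^{p\times n}$, let
\[
R(Y):=(B+YY^*/w)^{-1}.
\]
This is the upper left corner of $(\diag(B,wI_n)+L(Y))^{-1}$, and it satisfies \eqref{eq:ward}. For $B=wI_p$ and $Y=(y_1,\dots,y_n)$, it equals $wG^z$.

\subsection{Eigenvalues beyond the first}

The pairing of eigenvectors used below comes from the spectral-spread lemma of \cite{Lou}, which concerns $M_\op^{(2)}$. We need a version for moments of order below two.

\begin{lemma}\label{lem:spread}
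Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $S_i$, with $\lambda_2=0$ if $p=1$. For $r\in[1,2]$,
\[
|T_i|_\op=\lambda_2\le m_\hs^{(1)},\qquad |T_i|_\hs\le\sqrt6\,m_\op^{(1)},\qquad \lambda_2\lambda_1^{r-1}\le5\big(m_\hs^{(r)}\big)^r .
\]
\end{lemma}

\begin{proof}
Let $(u_j)$ be a corresponding real orthonormal eigenbasis. For $2k\le p$, set
\[
P_k=(u_{2k-1}+\ii u_{2k})(u_{2k-1}+\ii u_{2k})^\top,\qquad \zeta_k=y_i^\top P_ky_i .
\]
Then $|P_k|_\op=|P_k|_\hs=2$, $\E\zeta_k=\lambda_{2k-1}-\lambda_{2k}$ and $\E|\zeta_k|=\lambda_{2k-1}+\lambda_{2k}$. Hence $\E|\zeta_k-\E\zeta_k|\ge2\lambda_{2k}$, which gives the first bound.

Every signed sum of the $P_k$ has operator norm $2$. Average over the signs and apply the inequalities of Khintchine and Jensen:
\[
2m_\op^{(1)}\ge\frac1{\sqrt3}\E\Big(\sum_k|\zeta_k-\E\zeta_k|^2\Big)^{1/2}\ge\frac2{\sqrt3}\Big(\sum_k\lambda_{2k}^2\Big)^{1/2}\ge\frac2{\sqrt6}|T_i|_\hs .
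\]

Finally, put $\mu=\lambda_1-\lambda_2$ and $\xi=\zeta_1-\mu$. The variable $|\mu+\xi|-\mu-\Re\xi$ has mean $2\lambda_2$ and is at most $\min\{2|\xi|,|\xi|^2/(2\mu)\}$. Thus $\lambda_2\mu^{r-1}\le\E|\xi|^r\le4(m_\hs^{(r)})^r$. Conclude with $\lambda_1^{r-1}\le\mu^{r-1}+\lambda_2^{r-1}$ and the first bound.
\end{proof}

\subsection{The Gaussian model}

Let $g_i$ be independent circularly symmetric complex Gaussian vectors with $\E g_ig_i^*=T_i$, independent of $X$. Put $y_i'=v_i+g_i$ and $Y'=(y_1',\dots,y_n')$, so that $\E y_i'y_i'^*=S_i$. The next proof is a finite-dimensional form of the interpolation between Gaussian and free models used in \cite{CGP,BBvH,WLZ}.

\begin{proposition}\label{pr:gauss}
For arbitrary vectors $v_i$ and matrices $T_i\succeq0$,
\[
|\E R(Y')-Q_1|_*\le Cn\max_i|T_i|_\op\max_i|T_i|_\hs .
\]
\end{proposition}

\begin{proof}
Take $C_i=T_i$ and $\bN=L(g_1,\dots,g_n)$. For every $U\in\cM_{p+n}$,
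\begin{equation}\label{eq:cov}
\E[\bN U\bN]=-\cT[U],\qquad \E|\langle U,\bN\rangle|^2\le\max_i|T_i|_\op\,|U|_\hs^2 .
\end{equation}
For $s\in[0,1]$, let $\bQ^s(\cdot)$ be the solution in Lemma~\ref{lem:dyson} for the map $s\cT$. Let $\bB_0=\diag(B,wI_n)+L(V)$. For $A\in\cM_p$ with $|A|_\op\le1$, define
\[
\varphi(s)=\E\big\langle A,\bQ^s(\bB_0+\sqrt{1-s}\,\bN)\big\rangle .
\]
Then $\varphi(0)=\E\tr(AR(Y'))$ and $\varphi(1)=\tr(AQ_1)$.

By Cauchy's estimates, the derivatives of $\bQ^s$ are bounded on $\{\Re\bB\succeq I\}$, so we may differentiate under the expectation. Symmetry of $\cH$ gives $\partial_U^2\langle A,\bQ^s\rangle=-\partial_A\langle U,\cH[U]\rangle$. Gaussian integration by parts and \eqref{eq:variation} therefore yield
\[
\varphi'(s)=\tfrac12\E(\partial_A\Psi)(\bB_0+\sqrt{1-s}\,\bN),\qquad
\Psi(\bB):=\langle\bQ^s,\cT[\bQ^s]\rangle+\E\langle\bN,\cH[\bN]\rangle .
\]
In the definition of $\Psi$, both $\bQ^s$ and $\cH$ are evaluated at the deterministic point $\bB$. Insert \eqref{eq:H}. By \eqref{eq:cov} the first term of $\Psi$ cancels, leaving
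\[
\Psi=-s\sum_i\E\Big[\langle\bQ^sE_i\bQ^s,\bN\rangle\langle\cH[T_i],\bN\rangle+\langle\bQ^sT_i\bQ^s,\bN\rangle\langle\cH[E_i],\bN\rangle\Big].
\]
Cauchy--Schwarz, \eqref{eq:cov} and Lemma~\ref{lem:dyson} give $|\Psi|\le C\max_i|T_i|_\op\sum_i|T_i|_\hs$ on $\{\Re\bB\succeq\frac12I\}$. Since $\Psi$ is holomorphic, $\partial_A\Psi$ obeys a bound of the same form on $\{\Re\bB\succeq I\}$. Integrate in $s$.
\end{proof}

\begin{lemma}[Crude bounds]\label{lem:crude}
For every $Y$, one has $|R(Y)-Q_1|_*\le2n$ and $|R(Y)-Q_1|_\hs\le2\sqrt n$. For $Y=(y_1,\dots,y_n)$, also $|\E R(Y)-Q_1|_\hs\le3\sum_i|S_i|_\hs$.
\end{lemma}

\begin{proof}
Adding a column $y$ changes $R$ by $-Ryy^*R/(w+y^*Ry)$. By \eqref{eq:ward}, this has nuclear norm at most $1$. So $|R(Y)-B^{-1}|_*\le n$.

Now use $nk$ Gaussian columns in dimension $pk$, with means $v_i\otimes e_j$ for $j\in[k]$, covariances $T_i\otimes I_k/k$ and parameter $B\otimes I_k$. By uniqueness, the deterministic solution is $Q_1\otimes I_k$. The error in Proposition~\ref{pr:gauss} is $O(k^{-1/2})$. Hence $k|Q_1-B^{-1}|_*\le nk+o(1)$ as $k\to\infty$. This gives the first bound. The second follows from $|R(Y)-Q_1|_\op\le2$.

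For the third, a singular value decomposition of $P$ shows that
\begin{equation}\label{eq:svd}
\E|y^*Py|\le|\E yy^*|_\hs\,|P|_\hs .
\end{equation}
Adding the columns one at a time gives $|\E R(Y)-B^{-1}|_\hs\le\sum_i|S_i|_\hs$. Since $|a_i|\le1\le|\beta_i|$, the resolvent identity and \eqref{eq:blocks} give $|Q_1-B^{-1}|_\hs\le2\sum_i|S_i|_\hs$.
\end{proof}

The same enlargement completes the proof of Theorem~\ref{th:exist}. It exhibits $\widehat G^z$ as a limit of normalized partial traces of mean resolvents. These are Stieltjes transforms of positive matrix-valued measures on $[0,\infty)$ with mass $I_p$ and first moment $\sum_iS_i$. The measures are therefore tight, and any limit point represents $\widehat G^z$.

\subsection{Leave-one-out estimates}

Fix $\nu\in\{\op,\hs\}$ and a Hermitian $A$ with $|A|_\nu\le1$. Let $Y$ have independent columns, and let its $i$-th column $y$ have second moment $S_i$. Write $\E_i$ for expectation over $y$, and $R_i$ for the resolvent with this column removed. Set
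\[
s=y^*R_iAR_iy,\quad t=y^*R_iy,\quad \beta=w+t,\quad f_i=\frac s\beta,\quad
\omega_i=\frac{|AR_iy|^2+|AR_i^*y|^2}{|\beta|^2}.
\]
Let $s_0,t_0,\beta_0$ be the $\E_i$-means of $s,t,\beta$, and put $f_i^0=s_0/\beta_0$. Then $\tr(AR(Y))=\tr(AR_i)-f_i$. By \eqref{eq:ward},
\[
|\beta|,|\beta_0|\ge1,\qquad |R_iy|^2,|R_i^*y|^2\le|\beta|,\qquad |f_i|,|f_i^0|\le|A|_\op .
\]
Up to signs, $R_iy/\beta$ and $y^*R_i/\beta$ are the $i$-th column and row of the off-diagonal blocks of $(\diag(B,wI_n)+L(Y))^{-1}$. That matrix has norm at most $1$, so
\begin{equation}\label{eq:energy}
\sum_i\omega_i\le2|A|_\hs^2 .
\end{equation}
We use two forms of the same difference, the second of which appears in \cite{Lou}:
\begin{equation}\label{eq:two}
f_i-f_i^0=\frac{s-s_0}{\beta_0}-f_i\,\frac{t-t_0}{\beta_0}=\frac{s-s_0}{\beta}+s_0\Big(\frac1\beta-\frac1{\beta_0}\Big).
\end{equation}
The following choices of $\alpha_i$ are called admissible:
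\[
\text{(a) }\nu=\op,\ \alpha_i=0;\qquad
\text{(b) }\nu=\hs,\ \alpha_i=|S_i|_\hs;\qquad
\text{(c) }\nu=\hs,\ m_\op^{(1)}\le1,\ \alpha_i=(\E_i\omega_i)^{1/2}.
\]

\begin{lemma}[An original column]\label{lem:col}
Let $y=y_i$, and let $\alpha_i$ be admissible. For $q\ge1$,
\begin{equation}\label{eq:colq}
\big(\E_i|f_i-f_i^0|^q\big)^{1/q}\le C\big(m_\nu^{(q)}+\alpha_im_\op^{(q)}\big).
\end{equation}
If $m_\op^{(1)}\le1$ and $r\in[1,2]$, then
\begin{equation}\label{eq:colb}
|\E_if_i-f_i^0|\le C\big(m_\nu^{(r)}+\alpha_im_\op^{(r)}\big)\big(m_\op^{(r)}\big)^{r-1}.
\end{equation}
\end{lemma}

\begin{proof}
Condition on the other columns. We first find a decomposition $A=A'+A''$ with $|A'|_\nu,|A''|_\nu\le1$, and numbers $\gamma,\mu\ge0$, such that
\begin{equation}\label{eq:split}
|A'|_\op\le\gamma|\beta_0|,\qquad |s_0''|\le\gamma|\beta_0|+\mu .
\end{equation}
In this proof, primes on $s$ indicate the part of $A$ used.

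In case (a), take $A'=A$, $\gamma=1$ and $\mu=0$. In case (b), take $A''=A$, $\gamma=\alpha_i$ and $\mu=0$.

In case (c), we may assume $\alpha_i>0$, since otherwise $f_i=f_i^0=0$. Take $\gamma=8\alpha_i$ and $\mu=4m_\hs^{(1)}$. Let $A''$ be the part of $A$ with eigenvalues larger than $\gamma|\beta_0|$ in modulus. These eigenvalues $x$ satisfy $|x|\le x^2/(\gamma|\beta_0|)$, so
\[
|s''|\le\frac{\omega_i|\beta|^2}{2\gamma|\beta_0|}.
\]
By Markov's inequality, the three events $\omega_i\le4\alpha_i^2$, $|t-t_0|\le4$ and $|s''-s_0''|\le\mu$ occur together with positive probability. On their intersection $|\beta|\le5|\beta_0|$, and hence $|s''|\le50\alpha_i^2|\beta_0|/\gamma\le\gamma|\beta_0|$. This proves \eqref{eq:split}.

Apply the first form of \eqref{eq:two} to $A'$ and the second to $A''$. This gives
\[
|f_i-f_i^0|\le U:=|s'-s_0'|+|s''-s_0''|+2\gamma|t-t_0|+2\mu ,
\]
and \eqref{eq:colq} follows from the definition of the moduli.

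For the mean, put $W=(f_i-f_i^0)(t-t_0)/\beta_0$. By \eqref{eq:two},
\[
W+f_i-f_i^0=\frac{s-s_0}{\beta_0}-f_i^0\,\frac{t-t_0}{\beta_0}.
\]
The right side is centered. By \eqref{eq:split}, $|f_i^0/\beta_0|\le2\gamma+\mu$, so its modulus is at most $U+\mu|t-t_0|$. Therefore
\[
|W|\le\min\{U|t-t_0|,\ 2U+\mu|t-t_0|\}\le2U|t-t_0|^{r-1}+\mu|t-t_0| .
\]
Since $\E_if_i-f_i^0=-\E_iW$ and $m_\op^{(1)}\le(m_\op^{(r)})^{r-1}$, H\"older's inequality gives \eqref{eq:colb}.
\end{proof}

The Gaussian columns may have larger moduli than the original ones when $r<2$. They nevertheless satisfy the same bias bound.

\begin{lemma}[A Gaussian column]\label{lem:gcol}
Let $y=y_i'$ and $m_\op^{(1)}\le1$. Then \eqref{eq:colb} holds for every admissible $\alpha_i$, with the moduli of the original columns.
\end{lemma}

\begin{proof}
Drop the index $i$. Put $\kappa=1\wedge\lambda_1$, so that $\lambda_2\le\kappa$ by Lemma~\ref{lem:spread}. By \eqref{eq:two}, $\E f-f^0=-\E[f(t-t_0)]/\beta_0$, where
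\[
t-t_0=v^*Rg+g^*Rv+\big(g^*Rg-\tr(TR)\big).
\]
The Wirtinger gradients of $f$ in $y$ are
\[
\bar\partial f=(RAR-fR)y/\beta,\qquad \partial f=y^*(RAR-fR)/\beta .
\]

Gaussian integration by parts gives $\E[f\,v^*Rg]=\E[v^*RT\,\bar\partial f]$. The integrand is bounded by two terms $|u^*Ry|$, with $u$ deterministic and $|u|\le\lambda_2|R^*v|$. We have
\[
\E|u^*Ry|\le|u|\big(|Rv|+\sqrt{\lambda_2}\big),\qquad |Rv|^2,\ |R^*v|^2\le\lambda_1\wedge|\beta_0|\le\kappa|\beta_0| .
\]
So $|\E[f\,v^*Rg]|\le4\lambda_2\kappa|\beta_0|$. The term $g^*Rv$ is bounded in the same way.

Let $K=TRT$. Two integrations by parts give
\[
\E\big[f(g^*Rg-\tr(TR))\big]=\E\,\frac{\tr(KRAR)-f\tr(KR)-y^*RK\,\bar\partial f-\partial f\,KRy}{\beta}.
\]
Since $|K|_*\le|T|_\hs^2$ and $|K|_\hs\le\lambda_2|T|_\hs$, Lemma~\ref{lem:spread} bounds the first term by $Cm_\nu^{(1)}m_\op^{(1)}$. The second is at most $|T|_\hs^2\,\E|s/\beta^2|$. Each of the last two is at most $2\lambda_2^2$. Altogether,
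\[
|\E f-f^0|\le C\Big(\lambda_2\kappa+m_\nu^{(1)}m_\op^{(1)}+\big(m_\op^{(1)}\big)^2\,\E|s/\beta^2|\Big).
\]
Now $\lambda_2\kappa\le\lambda_2\lambda_1^{r-1}\le5m_\nu^{(r)}(m_\op^{(r)})^{r-1}$. In case (a), $|s/\beta^2|\le1$. In case (b), $\E|s/\beta^2|\le\alpha_i$ by \eqref{eq:svd}. In case (c), the same holds because $|s/\beta^2|\le\sqrt{\omega_i}$. Conclude with $m_\op^{(1)}\le(m_\op^{(r)})^{r-1}$.
\end{proof}

\subsection{Fluctuation and bias}

\begin{proof}[Proof of Theorem~\ref{th:main}]
It suffices to treat Hermitian $A$ with $|A|_\nu\le1$. Write $R=R(y_1,\dots,y_n)$. Put $\alpha=0$ if $\nu=\op$, and $\alpha=n^{-1/2}\wedge\max_i|S_i|_\hs$ if $\nu=\hs$. We use choice (a) if $\nu=\op$. If $\nu=\hs$, we use choice (b) when $\alpha<n^{-1/2}$ and choice (c) otherwise. By \eqref{eq:norm}, the two terms in the bracket of \eqref{eq:main} are comparable to
\[
\mathcal E_1=n^{1/(q\wedge2)}\big(m_\nu^{(q)}+\alpha m_\op^{(q)}\big),\qquad
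\mathcal E_2=n\big(m_\nu^{(r)}+\alpha m_\op^{(r)}\big)\big(m_\op^{(r)}\big)^{r-1}.
\]
If choice (c) is called for but $m_\op^{(1)}>1$, then $\mathcal E_2\ge\sqrt n$. Lemma~\ref{lem:crude} then gives $|\tr(A(R-Q_1))|\le2\mathcal E_2$ pointwise. We may thus assume that our choice is admissible.

\emph{Fluctuation.} Let $\E^{(i)}$ denote expectation given $y_1,\dots,y_i$. The martingale differences of $\tr(AR)$ are
\[
D_i=-(\E^{(i)}-\E^{(i-1)})(f_i-f_i^0).
\]
In cases (a) and (b), \eqref{eq:colq} and Theorem~\ref{th:mart} give $\|\sum_iD_i\|_{L^q}\le C_q\mathcal E_1$.

In case (c), \eqref{eq:energy} gives $\alpha_i^2\le2$ and $\sum_i\E\alpha_i^2\le2$. If $q\le2$, then $\sum_i\E\alpha_i^q\le2n^{1-q/2}$, and Theorem~\ref{th:mart}(i) gives the same conclusion. If $q>2$, then $\sum_i\E\alpha_i^q\le2^{q/2}$, and
\[
\sum_i\E^{(i-1)}|D_i|^2\le Cn\big(m_\hs^{(2)}\big)^2+C\big(m_\op^{(2)}\big)^2\sum_i\E^{(i-1)}\omega_i .
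\]
By \eqref{eq:energy} and Theorem~\ref{th:mart}(iii), the last sum has $L^{q/2}$ norm at most $C_q$. Theorem~\ref{th:mart}(ii) again gives the bound $C_q\mathcal E_1$.

\emph{Bias.} If $m_\op^{(1)}>1$, Lemma~\ref{lem:crude} bounds $|\tr(A(\E R-Q_1))|$ by $3\mathcal E_2$. Assume $m_\op^{(1)}\le1$. For $\theta\in[0,1]$, form $Y^\theta$ by choosing independently, for each $i$, the column $y_i$ with probability $\theta$ and $y_i'$ otherwise. The two candidates have the same $f_i^0$. Let primes now refer to the Gaussian candidate. Then
\[
\frac d{d\theta}\E\tr(AR(Y^\theta))=\sum_i\E\big[(\E_if_i'-f_i^0)-(\E_if_i-f_i^0)\big].
\]
By Lemmas~\ref{lem:col} and~\ref{lem:gcol}, this has modulus at most
\[
C\Big(nm_\nu^{(r)}+m_\op^{(r)}\sum_i\E[\alpha_i+\alpha_i']\Big)\big(m_\op^{(r)}\big)^{r-1}.
\]
In cases (a) and (b), the inner sum is at most $2n\alpha$. In case (c), the expectation of \eqref{eq:energy} for $Y^\theta$ reads
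\[
\theta\sum_i\E\alpha_i^2+(1-\theta)\sum_i\E\alpha_i'^2\le2 .
\]
The inner sum is then at most $\sqrt{2n}\,(\theta^{-1/2}+(1-\theta)^{-1/2})$, whose integral is at most $Cn\alpha$. In all cases,
\[
|\tr(A(\E R-\E R(Y')))|\le C\mathcal E_2 .
\]
Proposition~\ref{pr:gauss} and Lemma~\ref{lem:spread} give
\[
|\E R(Y')-Q_1|_*\le Cn\,m_\hs^{(1)}m_\op^{(1)}\le C\mathcal E_2 .
\]
Taking $B=wI_p$ and dividing by $|w|$ proves \eqref{eq:main} and the bias bound.

\emph{Proof of \eqref{eq:cap}.} Let $|A|_\hs\le1$. Since $|f_i-f_i^0|\le2$, case (a) of \eqref{eq:colq} gives $\sum_i\E|D_i|^2\le Cn(m_\op^{(r)})^r$. The bias bound for $\nu=\op$ gives
\[
|\E R-Q_1|_\hs^2\le2|\E R-Q_1|_*\le Cn\big(m_\op^{(r)}\big)^r .
\]
Add these two estimates and take square roots.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sandwich}]
We use the contour argument of \cite{Lou}. Assume \eqref{eq:norm} and $|A'|_\op=1$. The estimates above were proved uniformly for $B=wI_p+\zeta A'$ with $|\zeta|\le1$. Cauchy's formula and Minkowski's inequality transfer them to the $\zeta$-derivatives at $0$ of $\tr(A(R-Q_1))$ and $\tr(A(R-Q_0))$. There $\partial_\zeta R=-w^2G^zA'G^z$ and $t=w\zeta$. Divide by $|w|^2\asymp\eta_z^2$.
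\end{proof}

\subsection{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
In each case we construct two laws with the same profile. If $Z$ and $Z'$ are the corresponding values of $\tr(AG^z)$, one of them is at $L^q$ distance at least $\frac12\|Z-Z'\|_{L^q}$ from any given constant. Put $m=M/n$.

(i) Let $p=n$ and $y_i=\sqrt{2+\xi_i}\,e_i$, where the $\xi_i\in[-1,1]$ are i.i.d.\ and symmetric, with $\|\xi_i\|_{L^q}=m$. Then $M_\op^{(q)}=M$. Compare with $\xi_i=0$. The traces differ by
\[
\sum_i\Big(\frac1{3+\xi_i}-\frac13\Big)=-\sum_i\frac{\xi_i}{9-\xi_i^2}+\sum_i\frac{\xi_i^2}{3(9-\xi_i^2)}.
\]
By symmetry, the $L^q$ norm of this variable is at least that of either sum on the right.

For $q\ge2$, take $\xi_i=\pm m$. The two norms are then at least $b/9$ and $b^2/27$. For $q<2$, take $\xi_i\in\{0,\pm1\}$, nonzero with probability $m^q$. The second sum is $N/24$, where $N$ is integer-valued with mean $b^q$. Since $N^q\ge N$, we have $\|N\|_{L^q}\ge\max\{b,b^q\}$.

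(ii) Suppose first that $H\le M/\sqrt n$. Take $\xi_i$ as in (i), with $m/2$ in place of $m$, and compare again with $\xi_i=0$. Let
\[
y_i=e_i+\sqrt{1+\xi_i}\,u_i,
\]
where $u_i$ is uniform on $\{\pm k^{-1/2}\}^k$ in its own block of $k$ new coordinates. As $k\to\infty$, we have $M_\hs^{(q)}\to0$ and $\limsup M_\op^{(q)}\le M/2$. Both constraints therefore hold for large $k$. The columns are orthogonal, so $G^z_{ii}=1-1/(3+\xi_i)$. With $A=n^{-1/2}\sum_{i\le n}e_ie_i^\top$, the computation in (i) gives the lower bound $c(b+b^q)/\sqrt n$. Here $a\le2b/\sqrt n$, so this is enough.

Suppose now that $H>M/\sqrt n$. Set
\[
\pi=(m/4)^q,\qquad p=\big\lceil\max\{(M/H)^2,2b^q\}\big\rceil,\qquad A=I_p/\sqrt p .
\]
Let $y_i=\sqrt{\xi_i}\,e_{J_i}$, with independent $J_i$ uniform on $[p]$. Under the first law, $\xi_i$ is Bernoulli with mean $\pi$. Under the second, $\xi_i=\pi$. Both laws have $M_\op^{(q)}\le M$ and $M_\hs^{(q)}\le M/\sqrt p\le H$.

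With $\Xi_j=\sum_i\xi_i\mathbf 1_{\{J_i=j\}}$, we have $p-\tr G^z=\sum_j\Xi_j/(1+\Xi_j)$. Call this variable $W$ under the first law and $W'$ under the second. If $N=\sum_i\xi_i$ under the first law, then $\frac12\mathbf 1_{\{N\ge1\}}\le W\le N/2$. Also $W'\le n\pi$, and
\[
\E W'\ge\sum_j\E[\Xi_j-\Xi_j^2]\ge n\pi\Big(1-\pi-\frac{n\pi}p\Big)\ge\frac58n\pi .
\]
Thus $\|W-W'\|_{L^q}\ge n\pi/8$. If $n\pi\le\frac14$, we also have
\[
\|W-W'\|_{L^q}\ge\tfrac14\mathbb P(N\ge1)^{1/q}\ge c(n\pi)^{1/q}.
\]
Since $n\pi\asymp b^q$, the resulting lower bound is $c(b+b^q)/\sqrt p$. The choice of $p$ and the inequality $a\le2bH/M$ finish the proof.
\end{proof}

\appendix
\section{Auxiliary results}

\begin{theorem}[{\cite[Theorem 2.1]{HRS}}]\label{th:hrs}
Let $\mathcal P$ be the set of matrices in $\cM_d$ with positive definite real part. Let $\phi:\mathcal P\to\mathcal P$ be holomorphic and bounded on bounded sets, and let $V\in\mathcal P$. Then $W\mapsto(V+\phi(W))^{-1}$ has exactly one fixed point in $\mathcal P$. Its iterates converge to this point from any starting value in $\mathcal P$.
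\end{theorem}

\begin{theorem}[Martingale inequalities \cite{vBE,Bur}]\label{th:mart}
Let $(D_i)$ be real or complex martingale differences for a filtration with conditional expectations $\E^{(i)}$.
\begin{enumerate}
\item[(i)] For $1\le q\le2$, $\E|\sum_iD_i|^q\le C\sum_i\E|D_i|^q$.
\item[(ii)] For $q\ge2$, $\E|\sum_iD_i|^q\le C_q\,\E\big(\sum_i\E^{(i-1)}|D_i|^2\big)^{q/2}+C_q\sum_i\E|D_i|^q$.
\item[(iii)] For $q\ge2$ and arbitrary random variables $\omega_i\ge0$,
\[
\Big\|\sum_i\E^{(i-1)}\omega_i\Big\|_{L^{q/2}}\le C_q\Big\|\sum_i\omega_i\Big\|_{L^{q/2}}.
\]
\end{enumerate}
\end{theorem}

\end{document}
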